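\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} \emph{#2.}}

\title{Formation of Singularities without Strong Compression\\
for the Nonisentropic Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the one-dimensional nonisentropic Euler equations, with bounded $C^1$ data of any size and an entropy of finite total variation. A far-field vacuum is allowed. We prove that a global $C^1$ solution can exist only if the data have limits at both infinities and the Riemann problem for these limits contains no shock. If the two limiting velocities coincide, the solution must be stationary. This gives a necessary and sufficient condition for the formation of singularities for all data that do not expand at infinity, with no hypothesis of compression. For arbitrary data, we prove the strong compression criterion of Chen, Chen, and Zhu without second derivatives of the entropy and without global bounds on any derivative. Finally, we construct global $C^\infty$ solutions which show that the far-field condition is sharp, including solutions whose initial compression is cancelled.
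\end{abstract}

\section{Introduction}

In Lagrangian coordinates $(t,x)\in\RR^+\times\RR$, a $C^1$ flow of an ideal polytropic gas satisfies
\begin{equation}\label{euler}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad S_t=0,\qquad p=Ke^{S/c_v}v^{-\gamma}.
\end{equation}
Here $v=1/\rho$ is the specific volume, $u$ the velocity, $p$ the pressure, and $S$ the entropy, while $K,c_v>0$ and $\gamma>1$ are constants. We ask which initial data
\begin{equation}\label{data}
(\rho,u,S)|_{t=0}=(\rho_0,u_0,S)(x)
\end{equation}
produce a $C^1$ solution for all $t\ge0$.

For constant entropy the answer is known: \emph{the solution is global exactly when the data contain no compression}. This goes back to Lax \cite{Lax}. It was proved for large data and all $\gamma>1$ by Chen, Pan, and Zhu \cite{CPZ}, and for data with a far-field vacuum by Chen, Chen, and Zhu \cite{CCZ}.

A varying entropy reflects sound waves, and a reflection can cancel a compression or create one \cite{CY,CCZ}. For small data, breakdown is described by the theory of John \cite{John} and Liu \cite{Liu}. For large data, the general results have the following form: \emph{the solution breaks down if the initial compression exceeds a threshold}. They were developed in \cite{Chen,CYZ,CPZ}, and \cite{CCZ} allows a far-field vacuum. See also \cite{Zheng} for other pressure laws and \cite{CEH} for radial flows. Less is known below the threshold. Pan and Zhu \cite{PZ} found a special class of such data that break down. Chen and Young \cite{CY} treated data that are constant outside a bounded interval and have monotone entropy. They showed that a global solution either stops interacting or approaches a vacuum. In three dimensions, the compression hypothesis has recently been removed for small, compactly supported, isentropic and irrotational perturbations \cite{KWYY}.

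We assume only that the data are $C^1$ and bounded, and that the entropy has finite total variation. These assumptions are weaker than those of \cite{CCZ}. We obtain three results.

\paragraph{\rm (i). \emph{Breakdown without a compression hypothesis}.}
A global solution has far-field states, and they can be joined without shocks. Unless the solution is stationary, it satisfies $u_0(+\infty)>u_0(-\infty)$ (Theorem \ref{main}). In particular, if $u_0\to0$ at infinity, then \emph{the solution is global if and only if $u_0\equiv0$ and the initial pressure is constant}. If, in addition, there is a far-field vacuum, the solution always breaks down. No smallness, compact support, decay rate, or monotonicity of the entropy is required.

\paragraph{\rm (ii). \emph{A local strong compression criterion}.}
The threshold of \cite{CCZ} involves the $C^2$ norm of $S$. Its proof also needs global bounds on the derivatives of the data, and an additional condition near the vacuum when $\gamma<5/3$. Theorem \ref{strong} removes these assumptions. The only derivative in its threshold is $S'$, near the point of compression.

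\paragraph{\rm (iii). \emph{Global smooth solutions}.}
Every shock-free pair of far-field states whose Riemann solution has no vacuum is realized by a global $C^\infty$ solution. We also obtain a $C^\infty$ version of the decompression solution of \cite{CCZ}, whose weak discontinuities were conjectured there to be removable (Theorem \ref{exist}).

\medskip
The proof of (i) does not differentiate the equations. We integrate the kinetic entropies of Lions, Perthame, and Tadmor \cite{LPT} between two characteristics. This shows that outgoing waves are almost monotone far from the origin. (Entropies supported on one side of a level of a Riemann invariant are also used in \cite{AMT}, for a Liouville theorem for $2\times2$ systems.) The conservation laws and a virial identity, in the spirit of Sideris \cite{Sideris}, then determine the state left behind by these waves. When the limiting velocities coincide, nothing is radiated to infinity, and we show that this forces the solution to be stationary.

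The paper has five sections and an appendix. The basic identities are collected in \S2. In \S3 we state and prove the breakdown theorems. The global solutions are constructed in \S4, and \S5 contains remarks on the hypotheses and on what remains open. The appendix proves a uniqueness lemma for a linear system.

\section{Basic Setup}

\begin{definition}
A \emph{global $C^1$ solution} is a solution of \eqref{euler}--\eqref{data} in $C^1([0,\infty)\times\RR)$ with $v>0$. If there is none, we say that the solution \emph{breaks down}.
\end{definition}

No bound at spatial infinity is included in this definition. Set
\[
d=\frac{\gamma+1}{\gamma-1}>1,\quad P=p^{\frac1{d+1}},\quad
m(x)=\frac{2\sqrt\gamma}{\gamma-1}\big(Ke^{S/c_v}\big)^{\frac1{2\gamma}},\quad
h=mP,\quad \mu=\frac{m'}{2m}=\frac{S'}{4\gamma c_v}.
\]
The sound speed $c=\sqrt{-p_v}$ satisfies
\begin{equation}\label{thermo}
c=\frac{(d+1)h^d}{m^{d+1}},\qquad cv=\frac h{d-1},\qquad pv=\frac{h^2}{d^2-1},
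\end{equation}
and \eqref{euler} becomes
\begin{equation}\label{hu}
h_t+cu_x=0,\qquad u_t+ch_x=2c\mu h.
\end{equation}
Forward and backward characteristics have speeds $c$ and $-c$. They are strictly monotone in $x$, and two distinct characteristics of one family never meet. With $D_\pm=c^{-1}\partial_t\pm\partial_x$, the Riemann variables $s=u+h$ and $r=u-h$ obey
\begin{equation}\label{sr}
D_+s=2\mu h,\qquad D_-r=2\mu h.
\end{equation}
We call $s$ the \emph{own variable} of a forward characteristic, and $r$ that of a backward one. The \emph{reflection} $(x,u)\mapsto(-x,-u)$ preserves \eqref{euler}, exchanges the two families, and sends $(s,r)$ to $(-r,-s)$. Between any two $C^1$ curves $x=\Gamma_1(t)$ and $x=\Gamma_2(t)$,
\begin{equation}\label{cons}
\frac{\rm d}{{\rm d}t}\int_{\Gamma_1}^{\Gamma_2}v\dd x=\big[u+\dot\Gamma v\big]_{\Gamma_1}^{\Gamma_2},\qquad
\frac{\rm d}{{\rm d}t}\int_{\Gamma_1}^{\Gamma_2}u\dd x=\big[-p+\dot\Gamma u\big]_{\Gamma_1}^{\Gamma_2}.
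\end{equation}

\subsection{Gradient variables}
Following \cite{Chen}, put
\[
\xi=-\frac{s_t}c=u_x+\frac{p_x}c,\qquad \zeta=\frac{r_t}c=u_x-\frac{p_x}c .
\]
A negative value of $\xi$ or $\zeta$ is a forward or backward \emph{compression}. The next identities are from \cite{Chen}. We include the derivation because $S$ is only $C^1$ here.

\begin{lemma}
For a $C^1$ solution, $\xi$ and $\zeta$ are $C^1$ along forward and backward characteristics, respectively, and
\begin{equation}\label{ric}
D_+\xi=\mu(3\xi+\zeta)+\frac d{2h}\xi(\zeta-\xi),\qquad
D_-\zeta=-\mu(\xi+3\zeta)+\frac d{2h}\zeta(\xi-\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Write the forward characteristic through $(t_0,x_0)$ as $t=t(x;t_0)$. Then $J=\partial t/\partial t_0$ satisfies $D_+J=J(1/c)_t$. Differentiating the integrated form of \eqref{sr} in $t_0$ gives $D_+(Js_t)=2\mu h_tJ$. Hence $cD_+\xi=-2\mu h_t-\xi c_x$. Now insert $h_t=-\frac c2(\xi+\zeta)$ and $c_x/c=\frac d{2h}(\xi-\zeta)-2\mu$. The second identity follows by reflection.
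\end{proof}

\subsection{Kinetic entropies}
Let $\langle\cdot\rangle$ denote the average over $z\in(-1,1)$ for the probability measure proportional to $(1-z^2)^{d/2-1}\dd z$. For $\phi\in C^1(\RR)$, define
\[
\eta=\langle\phi(u+hz)\rangle,\qquad q=c\,\langle z\phi(u+hz)\rangle .
\]
For constant $S$, these are the entropy pairs of \cite{LPT} in Lagrangian form.

\begin{lemma}\label{kin}
Every $C^1$ solution satisfies
$\ \eta_t+q_x=\frac{2c\mu h}d\big\langle((d+1)z^2-1)\phi'(u+hz)\big\rangle$.
\end{lemma}

\begin{proof}
Integration by parts in $z$ gives $\langle z\phi\rangle=\frac hd\langle(1-z^2)\phi'\rangle$. By \eqref{thermo} and \eqref{hu},
\begin{align*}
\eta_t&=c(2\mu h-h_x)\langle\phi'\rangle-cu_x\langle z\phi'\rangle,\\
q_x&=c\Big(h_x-\frac{2(d+1)}d\mu h\Big)\langle(1-z^2)\phi'\rangle+cu_x\langle z\phi'\rangle+ch_x\langle z^2\phi'\rangle .
\end{align*}
In the sum, the terms containing $u_x$ and $h_x$ cancel.
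\end{proof}

\section{Formation of Singularities for Large Initial Data}

\subsection{Main results}

\begin{condition}\label{cond}
The functions $\rho_0>0$, $u_0$, and $S$ belong to $C^1(\RR)$, and
\[
M_0:=\sup_{x\in\RR}\,(|u_0|+h_0)<\infty,\qquad V:=\int_\RR|\mu|\dd x<\infty .
\]
\end{condition}

Equivalently, $\rho_0$ and $u_0$ are bounded and $S$ has finite total variation. In particular, $m$ has positive limits $m_\pm$ at $\pm\infty$. A subscript $0$ denotes an initial value.

\begin{theorem}\label{main}
Let $\gamma>1$ and let Condition \ref{cond} hold. If \eqref{euler}--\eqref{data} has a global $C^1$ solution, then:
\begin{itemize}
\item[\rm(i)] The limits $u_\pm=\lim_{x\to\pm\infty}u_0$ and $P_\pm=\lim_{x\to\pm\infty}P_0\ge0$ exist.
\item[\rm(ii)] They satisfy
\begin{equation}\label{noshock}
u_+-u_-\ \ge\ \max\big\{m_-(P_--P_+),\ m_+(P_+-P_-)\big\}\ \ge\ 0.
\end{equation}
\item[\rm(iii)] If $u_+=u_-$, then $u_0$ and $p_0$ are constant.
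\end{itemize}
\end{theorem}

Write $s_\pm=u_\pm+m_\pm P_\pm$ and $r_\pm=u_\pm-m_\pm P_\pm$. Then \eqref{noshock} is equivalent to
\begin{equation}\label{Pstar}
P^*:=\frac{s_--r_+}{m_-+m_+}\le\min\{P_-,P_+\}.
\end{equation}
This is the condition under which the Riemann problem for the far-field states is solved without shocks (cf.\ \cite{Smoller}). Since constant $u_0$ and $p_0$ give a stationary solution, we obtain the following criterion.

\begin{corollary}\label{iff}
Let $\gamma>1$, let Condition \ref{cond} hold, and suppose that
\[
\liminf_{x\to+\infty}u_0(x)\le\limsup_{x\to-\infty}u_0(x).
\]
Then a global $C^1$ solution exists if and only if $u_0$ and $p_0$ are constant. In particular, if also $\inf\rho_0=0$, the solution breaks down.
\end{corollary}

The second theorem applies whatever the behavior of the data at infinity.

\begin{theorem}\label{strong}
Let $\gamma>1$, let Condition \ref{cond} hold, and set $M=12^{1+32V}M_0$. There is a constant $C_\gamma$, depending only on $\gamma$, such that the solution breaks down if, for some $x_0\in\RR$ and $\ell>0$,
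\begin{equation}\label{thresh}
h_0^{d/2}\min\{\xi_0,\zeta_0\}\big|_{x=x_0}<-C_\gamma M^{1+d/2}\Big(\frac1\ell+\max_{|x-x_0|\le\ell}|\mu(x)|\Big).
\end{equation}
\end{theorem}

\begin{remark}
Up to positive factors depending only on $S$, the variables $\alpha,\beta$ of \cite{CCZ} are $h^{d/2}(\xi+O(\mu h))$ and $h^{d/2}(\zeta+O(\mu h))$. Theorem \ref{strong} therefore gives the nonisentropic criterion of \cite[\S3.1]{CCZ}, with a different threshold that does not involve $S''$. For constant $S$ we may let $\ell\to\infty$. Then any compression causes breakdown, without the derivative bounds and the condition near the vacuum assumed in \cite{CCZ}.
\end{remark}

\begin{example}
Let $S=\arctan x$ and $u_0=\epsilon\arctan x$, and let $p_0$ be a positive multiple of $e^{-S/((3\gamma-1)c_v)}$. These data are not covered by the criterion of \cite{CCZ}. Breakdown was proved in \cite{PZ} for $1<\gamma<3$ and small $\epsilon>0$. Here $P_->P_+$, so Theorem \ref{main} gives breakdown for every $\gamma>1$ whenever $\pi\epsilon<m_-(P_--P_+)$.
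\end{example}

For the rest of \S3, Condition \ref{cond} holds and a global $C^1$ solution is fixed. We write $\eps(R)=\int_{|x|\ge R}|\mu|\dd x$.

\subsection{Upper bounds for global solutions}

\begin{lemma}\label{bound}
We have $|s|,|r|\le M$, and hence $|u|,h\le M$, on $[0,\infty)\times\RR$.
\end{lemma}

\begin{proof}
The proof has two steps.

\step{1}{Bounds for finite time}
Choose $R$ with $\eps(R)\le1/32$. Let $c_1$ bound $c$ when $h\le2M_0$, and consider a triangle $\{t\ge0,\ R+c_1t\le x\le R'-c_1t\}$. As long as $|s|,|r|\le2M_0$ in it, characteristics traced back in time stay in it. Then \eqref{sr} improves the bound to $9M_0/8$. By continuity, the bound holds in the whole triangle. Letting $R'\to\infty$ and reflecting, we see that $s$ and $r$ are bounded on each strip $[0,T]\times\RR$. In particular, every characteristic is defined for all $t\ge0$.

\step{2}{Bounds for all time}
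Let $x_0<x_1\le\infty$ and $\int_{x_0}^{x_1}|\mu|\le1/32$. Let $H_1\ge M_0$ bound $|s|$ and $|r|$ on the line $x=x_1$. (If $x_1=\infty$, take $H_1=M_0$.) We claim that
\begin{equation}\label{claim}
|s|,|r|\le12H_1\qquad\text{for } t\ge0,\ x_0\le x\le x_1.
\end{equation}

Let $\Gamma$ be the forward characteristic from $(t_0,x_0)$. Let $\Omega$ be the part of this half-strip on or below $\Gamma$, and put $H=\max\{H_1,\max_{t\le t_0}|s(t,x_0)|\}$. Traced back in time from a point of $\Omega$, a forward characteristic stays in $\Omega$ until it reaches $t=0$ or the segment $\{x=x_0,\ t\le t_0\}$. A backward one stays in $\Omega$ until it reaches $t=0$ or $x=x_1$. So the finite number $Z=\sup_{\Omega\cap\{t\le T\}}h$ satisfies $Z\le H+Z/16$. Thus $h\le2H$ in $\Omega$, and own variables change by at most $H/8$ there. It follows that
\begin{equation}\label{inD}
|s|\le 9H/8,\qquad |r|\le H_1+H/8\qquad\text{in }\Omega.
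\end{equation}

Suppose that $|s(t,x_0)|$ reaches the value $10H_1$, first at $t=t_0$. Then $H=10H_1$. Since $s>r$, \eqref{inD} forces $s(t_0,x_0)=10H_1$. Consequently $h\ge3H_1$ on $\Gamma$, as long as $x\le x_1$. If $x_1<\infty$, then $\Gamma$ reaches $x=x_1$, where $h\le H_1$. This is impossible. If $x_1=\infty$, the case $t_0=0$ of the preceding paragraph gives $h\le2H_1$ on the forward characteristic from $(0,x_0)$. By \eqref{thermo}, $\Gamma$ overtakes that characteristic, which is again impossible. Hence $H\le10H_1$ for every $t_0$, and \eqref{claim} follows from \eqref{inD}.

Finally, divide $\RR$ into at most $1+32V$ intervals on which $\int|\mu|\le1/32$, and apply \eqref{claim} from right to left.
\end{proof}

\subsection{Proof of Theorem \ref{strong}: Strong compression}

We must show that \eqref{thresh} fails for a global solution. Set $I=[x_0-\ell,x_0+\ell]$, $\Lambda=\max_I|\mu|$, and $\kappa=1+d/2$.

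\step{1}{A Riccati inequality}
We use Lax's weight $h^{d/2}$ and a correction with a constant coefficient:
\[
Y=h^{d/2}\xi+\frac\Lambda\kappa h^\kappa,\qquad Z=h^{d/2}\zeta+\frac\Lambda\kappa h^\kappa .
\]
From \eqref{ric} and $D_+h=-\zeta+2\mu h$,
\[
D_+Y=(\mu-\Lambda)h^{d/2}\zeta+(d+3)\mu h^{d/2}\xi+2\Lambda\mu h^\kappa-\frac d2h^{-\kappa}\big(h^{d/2}\xi\big)^2 .
\]
Write $Z^-=\max\{-Z,0\}$. Since $-2\Lambda\le\mu-\Lambda\le0$ on $I$, we have there
\[
D_+Y\le C\Lambda\big(|Y|+Z^-+\Lambda h^\kappa\big)-\tfrac14h^{-\kappa}Y^2,\qquad C=C(\gamma).
\]
Let $\chi=(\ell^2-(x-x_0)^2)/\ell$, so that $0\le\chi\le\ell$ and $|\chi'|\le2$ on $I$. Put $\hat Y=\chi Y$, $\hat Z=\chi Z$, and $\nu=1+\Lambda\ell$. Then, for some $C_1=C_1(\gamma)\ge1$,
\begin{equation}\label{ricineq}
\chi D_+\hat Y\le C_1\nu\big(|\hat Y|+\hat Z^-+\nu M^\kappa\big)-\tfrac14h^{-\kappa}\hat Y^2 .
\end{equation}
By reflection, the same inequality holds with $(D_+,\hat Y,\hat Z)$ replaced by $(D_-,\hat Z,\hat Y)$.

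\step{2}{Growth of the negative parts}
Let $G(t)=\max_I\max\{\hat Y^-,\hat Z^-\}(t,\cdot)$, which is continuous in $t$. Suppose that $G(0)>G_*:=24C_1\nu M^\kappa$. Whenever $G(t)\ge G_*$, consider a point where the maximum is attained, say by $\hat Y=-G$. There $\chi>0$, and the right side of \eqref{ricineq} is at most $-\frac18h^{-\kappa}G^2$. Following the characteristic through this point, we find that the lower right Dini derivative of $G$ satisfies
\begin{equation}\label{dini}
G'\ge\frac{c\,G^2}{8\chi h^\kappa}\ge\frac{G^2}{C\,\chi h^{1-d/2}},
\end{equation}
with $\chi$ and $h$ evaluated at that point. From now on $C$ may depend on the solution and on $I$, but not on $t$. In particular, $G$ is increasing, and \eqref{dini} holds for all $t$.

\step{3}{A lower bound for the density}
Let $H(t)$ be the maximum of $\hat Y$ and $\hat Z$ over $[0,t]\times I$. If $H(t)>H(0)$, it is attained at a point with positive time and $\chi>0$. The derivative along the corresponding characteristic is nonnegative there. By \eqref{ricineq},
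\[
H^2\le4M^\kappa C_1\nu\,(H+G+\nu M^\kappa).
\]
Since $G\ge G_*$, we get $H(t)\le C\sqrt{G(t)}$ in all cases. Next,
\[
\partial_th^{1-d/2}=\frac{(d-2)(d+1)}{4m^{d+1}}\,h^{d/2}(\xi+\zeta).
\]
For $d>2$, integration in time gives $\chi h^{1-d/2}\le C(1+t)\sqrt{G(t)}$ on $I$. For $d\le2$, the same bound follows from $h\le M$.

Now \eqref{dini} becomes $G'\ge G^{3/2}/(C(1+t))$. So $G^{-1/2}+(2C)^{-1}\log(1+t)$ is nonincreasing on $[0,\infty)$, which is absurd. Therefore $G(0)\le G_*$. Since $\chi(x_0)=\ell$, \eqref{thresh} fails with $C_\gamma=24C_1+1$. \qed

\subsection{Proof of Theorem \ref{main}(i)--(ii): The far field}

From now on, $\omega(R)$ denotes a function tending to $0$ as $R\to\infty$. It may change from line to line, but it does not depend on time or on the characteristics considered. By \eqref{sr} and Lemma \ref{bound}, the own variable changes by at most $2M\eps(R)$ along any characteristic arc in $\{|x|\ge R\}$. It also has a limit as $t\to\infty$ along every characteristic.

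Call a characteristic \emph{trapped} if $x$ stays bounded along it. (This is the asymptotic vacuum of \cite{CY}.) In that case $\int_0^\infty c\dd t<\infty$ along it. By \eqref{thermo} and H\"older's inequality, the time averages of $h$, $p$, $cu$, and $cv$ along it tend to $0$. The average of $u$ tends to the limit $\lambda$ of the own variable. Apply \eqref{cons} between a trapped characteristic and a line $x=x_0$. The momentum identity gives
\begin{equation}\label{trap1}
\lim_{T\to\infty}\frac1T\int_0^Tp(t,x_0)\dd t=0\qquad\text{for every }x_0.
\end{equation}
The volume identity and $v>0$ give
\begin{equation}\label{trap2}
\liminf_{T\to\infty}\frac1T\int_0^Tu(t,x_0)\dd t\ge\lambda
\qquad\text{or}\qquad
\limsup_{T\to\infty}\frac1T\int_0^Tu(t,x_0)\dd t\le\lambda,
\end{equation}
according to whether the characteristic stays to the left or to the right of $x_0$.

The next lemma takes the place of the Riccati equations.

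\begin{lemma}\label{strip}
For each $\delta>0$ there are $\theta,\eps_0>0$ with the following property. Let $\Gamma$ and $\Gamma'$ be forward characteristics that lie, for $t_1\le t\le t_2$, over an interval on which $\int|\mu|\le\eps_0$. Suppose that, for these times and some $k\in\RR$,
\[
s\ge k+\delta\ \text{ and }\ h\ge\delta\ \text{ on }\Gamma,\qquad s\le k\ \text{ on }\Gamma'.
\]
If $\Gamma<\Gamma'$, then $\Gamma'(t_1)-\Gamma(t_1)\ge\theta(t_2-t_1)$. If $\Gamma'<\Gamma$, then $\Gamma(t_2)-\Gamma'(t_2)\ge\theta(t_2-t_1)$.
\end{lemma}

\begin{proof}
Take $0\le\phi\le1$ with $\phi=0$ on $(-\infty,k]$, $\phi=1$ on $[k+\delta/2,\infty)$, and $|\phi'|\le4/\delta$. Consider
\[
c\eta-q=c\big\langle(1-z)\,\phi(s-h(1-z))\big\rangle .
\]
This vanishes on $\Gamma'$. On $\Gamma$ it is at least a constant $2\theta>0$, because $c$ is bounded below there and $\phi=1$ when $1-z\le\delta/(2M)$. By Lemma \ref{kin}, the oriented integral $E(t)=\int_\Gamma^{\Gamma'}\eta\dd x$ satisfies $E'\le-2\theta+C\eps_0/\delta\le-\theta$, if $\eps_0$ is small. Both conclusions follow from $0\le\eta\le1$.
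\end{proof}

\begin{lemma}\label{mono}
Let $\Gamma<\Gamma'$ be forward characteristics. Suppose that both lie in $\{x\ge R\}$, or both in $\{x\le-R\}$, for all $t\ge t_1$. Then $s(t_1,\Gamma(t_1))\le s(t_1,\Gamma'(t_1))+\omega(R)$.
\end{lemma}

\begin{proof}
Denote the two values by $s_1$ and $s_2$. Fix $\delta>0$, and take $R$ so large that $\eps(R)\le\eps_0$ and $2M\eps(R)\le\delta/2$. Suppose that $s_1\ge s_2+4\delta$. Let $B$ be the backward characteristic from $(t_1,\Gamma'(t_1))$.

Assume first that $B$ meets $\Gamma$. Every backward characteristic that reaches $\Gamma$ later has crossed $\Gamma'$ after time $t_1$. At the crossing, $r<s\le s_2+\delta/2$. So, for large $t$, we have $r\le s_2+\delta$ and $s\ge s_2+3\delta$ on $\Gamma$, and hence $h\ge\delta$. Lemma \ref{strip}, with $k=s_2+\delta/2$ and $t_2\to\infty$, gives a contradiction.

If $B$ never meets $\Gamma$, both are trapped. By \eqref{cons},
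\[
\frac{\rm d}{{\rm d}t}\int_\Gamma^Bv\dd x\le(r+h)|_B-(s-h)|_\Gamma\le-3\delta+h|_B+h|_\Gamma .
\]
The time averages of the last two terms tend to $0$. So the integral becomes negative, again a contradiction.
\end{proof}

Taking $t_1=0$ shows that $s_+=\lim_{x\to+\infty}s_0$ exists. The lemma also gives
\begin{equation}\label{almost}
s(t',R)\le s(t,x)+\omega(R),\qquad s(t,x)\le s_++\omega(R)\qquad(0\le t\le t',\ x\ge R).
\end{equation}
By reflection, $r_-=\lim_{x\to-\infty}r_0$ exists. Define
\begin{equation}\label{sigma}
\sigma=\lim_{R\to\infty}\ \inf_{t\ge0,\,x\ge R}s\ \le s_+,\qquad
\varrho=\lim_{R\to\infty}\ \sup_{t\ge0,\,x\le-R}r\ \ge r_- .
\end{equation}
By \eqref{almost} and its reflection, there are times $T_*(R)\ge R+\int_{-R}^Rv_0\dd x$ such that
\begin{equation}\label{out}
|s(t,R)-\sigma|+|r(t,-R)-\varrho|\le\omega(R)\qquad\text{for }t\ge T_*(R).
\end{equation}
This describes the outgoing waves. We turn to the incoming ones.

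\begin{lemma}\label{slow}
For each $\delta>0$ there is $\theta>0$ such that, for all large $R$,
\[
r(t',R)\le r(t,R)+\delta\qquad\text{whenever }0<t\le t'\le(1+\theta)t.
\]
\end{lemma}

\begin{proof}
Suppose that $t<t'$ and $r(t',R)>r(t,R)+\delta$. Let $B<B'$ be the backward characteristics through $(t,R)$ and $(t',R)$. During $[0,t]$ they lie in $\{x\ge R\}$. Put $k=r(t',R)-2M\eps(R)$. Then $r\ge k$ on $B'$, and $r\le k-\delta+\omega(R)$ on $B$. By \eqref{almost}, also $s\ge s(t',R)-\omega(R)\ge k-\omega(R)$ on $B$. For large $R$, we thus have $r\le k-\delta/4$ and $h\ge\delta/4$ on $B$. The reflection of the second assertion of Lemma \ref{strip} gives $B'(t)-R\ge\theta_1t$, with $\theta_1>0$ independent of $R$. Since $B'(t)-R\le(t'-t)\sup c$, the lemma follows.
\end{proof}

\begin{lemma}\label{middle}
There are a number $\Pi\ge0$ with $(m_-+m_+)\Pi\le\sigma-\varrho$, and a sequence $R_n\to\infty$, such that
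\[
\lim_{n\to\infty}\ \limsup_{t\to\infty}|P(t,\pm R_n)-\Pi|=0 .
\]
\end{lemma}

\begin{proof}
Put $P^\sharp=(\sigma-\varrho)/(m_-+m_+)$. Take any sequences $R_n\to\infty$ and $T_n\ge R_nT_*(R_n)$. Write $P_n^\pm(\tau)=P(T_n\tau,\pm R_n)$, and define $u_n^\pm$ and $p_n^\pm$ in the same way. By \eqref{out}, locally uniformly in $\tau>0$,
\begin{equation}\label{un}
u_n^+=\sigma-m_+P_n^++o(1),\qquad u_n^-=\varrho+m_-P_n^-+o(1).
\end{equation}

\step{1}{Compactness}
By \eqref{un}, Lemma \ref{slow}, and its reflection, for each $\delta>0$ there is $\theta>0$ such that
\begin{equation}\label{nodrop}
P_n^\pm(\tau')\ge P_n^\pm(\tau)-\delta\qquad\text{for }\tau\le\tau'\le(1+\theta)\tau.
\end{equation}
This holds on any compact subset of $(0,\infty)$, once $n$ is large. On each such short interval, $P_n^\pm$ is within $\delta$ of its running maximum, which is monotone. By Helly's theorem, the sequences $P_n^\pm$ are precompact in $L^1_{\rm loc}$. Pass to a subsequence that converges almost everywhere.

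\step{2}{Conservation laws}
By \eqref{cons}, $\int_{\tau_1}^{\tau_2}(p_n^+-p_n^-)\dd\tau=O(R_n/T_n)\to0$. Hence $P_n^+$ and $P_n^-$ have the same limit $\Theta(\tau)\ge0$. The rescaled volumes $W_n(\tau)=T_n^{-1}\int_{-R_n}^{R_n}v(T_n\tau,x)\dd x$ satisfy $W_n(0)\to0$ and $W_n'=u_n^+-u_n^-$. They converge locally uniformly to a Lipschitz function $W\ge0$ with
\begin{equation}\label{W}
W(0)=0,\qquad W'=(m_-+m_+)(P^\sharp-\Theta).
\end{equation}
In particular, $P^\sharp\ge0$. Next, with $X(t,x)=\int_{-R}^xv(t,y)\dd y$, we have the virial identity
\[
\frac{\rm d}{{\rm d}t}\int_{-R}^RuX\dd x=-p(t,R)X(t,R)+\int_{-R}^R\big(pv+u^2-u\,u(t,-R)\big)\dd x .
\]
The last integrand is bounded, and $0\le X\le X(0,R)+2Mt$. Take $R=R_n$, integrate over $[0,T_n\tau]$, and divide by $T_n^2$. This gives $\int_0^\tau p_n^+W_n\to0$. Therefore $\Theta W=0$ almost everywhere.

\step{3}{Identification of the limit}
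Almost everywhere, $\Theta=0$ on $\{W>0\}$ and, by \eqref{W}, $\Theta=P^\sharp$ on $\{W=0\}$. So $W$ is nondecreasing, and $\Theta=P^\sharp\mathbf 1_{(0,\tau_0)}$ for some $\tau_0\in[0,\infty]$. A downward jump is excluded by \eqref{nodrop}. Thus $\Theta\equiv0$ or $\Theta\equiv P^\sharp$. Applying \eqref{nodrop} with points of convergence on both sides of $\tau=1$, we see that $P_n^\pm(1)$ tends to this constant.

The sequences $R_n$ and $T_n$ were arbitrary. So, for large $R$, the connected set
\[
\{(P(t,R),P(t,-R)):t\ge RT_*(R)\}
\]
lies within $\omega(R)$ of one of the points $(0,0)$ and $(P^\sharp,P^\sharp)$. Choose $R_n\to\infty$ along which this point is always the same.
\end{proof}

By \eqref{out}, in the sense of Lemma \ref{middle}, the velocities $u(t,\pm R_n)$ tend to
\[
U_+=\sigma-m_+\Pi,\qquad U_-=\varrho+m_-\Pi,\qquad\text{and}\quad U_-\le U_+.
\]
We now show that $r_+=\lim_{x\to+\infty}r_0$ exists and that, with $P_+=(s_+-r_+)/(2m_+)$,
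\begin{equation}\label{right}
U_+\le r_++m_+\Pi,\qquad \Pi\le P_+ .
\end{equation}

\paragraph{Case 1.} \emph{For every $R$, some backward characteristic stays in $\{x>R\}$.}
Then so do all those that start farther to the right. The reflection of Lemma \ref{mono} gives $r_0(y_1)\le r_0(y_2)+\omega(R)$ for all sufficiently large $y_1<y_2$. Hence $r_+$ exists. These characteristics are trapped, so $\Pi=0$ by \eqref{trap1}. Apply \eqref{trap2} with $x_0=R_n$ to one that stays in $\{x>R_n\}$, and let $n\to\infty$. This gives $U_+\le r_+$.

\paragraph{Case 2.} \emph{Case 1 fails.}
For large $n$, the backward characteristic from $(0,y)$, $y>R_n$, reaches $x=R_n$. Its arrival time tends to infinity with $y$, and $r$ changes by at most $2M\eps(R_n)$ on the way. By \eqref{out} and Lemma \ref{middle}, $r_+$ exists and equals $\sigma-2m_+\Pi=U_+-m_+\Pi$. Since $\sigma\le s_+$, we also get $\Pi\le P_+$.

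\medskip
This proves \eqref{right}. Together with its reflection, it proves (i) and gives
\begin{equation}\label{chain}
s_--m_-\Pi\le U_-\le U_+\le r_++m_+\Pi,\qquad \Pi\le\min\{P_-,P_+\}.
\end{equation}
These inequalities imply \eqref{Pstar}, which is (ii). \qed

\subsection{Proof of Theorem \ref{main}(iii): Equal far-field velocities}

Adding a constant to $u$, we may assume that $u_\pm=0$. By \eqref{noshock}, $P_-=P_+=:\bar P$. Then \eqref{chain} forces
\begin{equation}\label{equal}
\Pi=\bar P,\qquad U_\pm=0,\qquad \sigma=s_+,\qquad\varrho=r_- .
\end{equation}
By \eqref{almost} and \eqref{sigma}, $s\to s_+$ as $x\to+\infty$, uniformly in $t$. Tracing backward characteristics to $t=0$ shows that $r\to r_+$ uniformly as well. With the reflected statements, we obtain
\begin{equation}\label{unif}
(u,P)\to(0,\bar P)\quad\text{as }|x|\to\infty,\ \text{uniformly in }t\ge0 .
\end{equation}

\paragraph{Case 1.} \emph{$\bar P>0$.}
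By \eqref{trap1} and \eqref{equal}, no characteristic is trapped. The functions
\[
\tilde s=m^{-1/2}\big(u+m(P-\bar P)\big),\qquad \tilde r=m^{-1/2}\big(u-m(P-\bar P)\big)
\]
satisfy
\begin{equation}\label{tilde}
D_+\tilde s=-\mu\tilde r,\qquad D_-\tilde r=\mu\tilde s .
\end{equation}
We must show that $w=\max\{|\tilde s|,|\tilde r|\}$ vanishes.

\step{1}{Uniform decay}
Given $\delta>0$, use \eqref{unif} to choose $R$ with $w\le\delta$ for $|x|\ge R$. Let $B$ be the backward characteristic from $(0,R)$. It reaches $x=-R$ in finite time. For $|x|\le R$, let $Z(x)$ be the supremum of $w(t,x)$ over the points on or above $B$. From such a point, both characteristics can be followed to the right up to $x=R$ without passing below $B$. Hence $Z(x)\le\delta+\int_x^R|\mu|Z$, and $Z\le\delta e^V$. It follows that
\[
f_n:=\sup\{w(t,x):t\ge n,\ x\in\RR\}\to0\qquad\text{as }n\to\infty.
\]
If some $f_n$ is zero, then $w\equiv0$ by Gronwall's inequality for \eqref{tilde}, applied backward in time on characteristic triangles. We therefore suppose that all $f_n>0$ and seek a contradiction.

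\step{2}{A lower bound along a characteristic}
By \eqref{unif} and Step 1, $f_n$ is attained at a point $(t_n,x_n)$ with $t_n\ge n$. After reflecting and passing to a subsequence, we may assume that $|\tilde s(t_n,x_n)|=f_n$ and $x_n\to x_*\in[-\infty,\infty]$. Integrating \eqref{tilde} forward in time up to infinity gives
\begin{equation}\label{tails}
|\tilde s(t,x)|\le f_n\int_x^\infty|\mu|,\qquad |\tilde r(t,x)|\le f_n\int_{-\infty}^x|\mu|\qquad(t\ge n).
\end{equation}
In particular, $x_*<\infty$. Moreover, $\tilde s(t_n,x_n)=\int_{x_n}^\infty\mu\tilde r\dd x$ along the forward characteristic $\Gamma_n$ from $(t_n,x_n)$. Choose $\psi\in C_c^\infty$, supported in some $[a,b]\subset(x_*,\infty)$, such that $\|\mu-m^{1/2}\psi\|_{L^1(x_*,\infty)}\le1/4$. With $\bar p=\bar P^{d+1}$, we have $m^{1/2}\tilde r=u-(p-\bar p)/c+O(f_n^2)$ for $t\ge n$. So, for large $n$,
\begin{equation}\label{lower}
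\Big|\int_{\Gamma_n}\psi\Big(u-\frac{p-\bar p}c\Big)\dd x\Big|\ge\frac{f_n}2 .
\end{equation}

\step{3}{Linearization}
Let $\Gamma_n$ cross $x=a$ at the time $\tau_n\ge n$. Along a subsequence, the bounded functions $f_n^{-1}(u,p-\bar p)(\tau_n+t,x)$ converge weakly-$*$ on $\{t>0\}$ to a pair $(U,Q)$. Let $\bar v(x)$ and $\bar c(x)$ be the values of $v$ and $c$ at $P=\bar P$. Since $v-\bar v=-(p-\bar p)/\bar c^2+O(f_n^2)$, the conservation laws in \eqref{euler} give
\[
U_t+Q_x=0,\qquad Q_t+\bar c^2U_x=0 .
\]
The corresponding weak limits of $\tilde s/f_n$ and $\tilde r/f_n$ are $m^{-1/2}(U\pm Q/\bar c)$. As $m\bar c$ is constant, they solve \eqref{lin}. By \eqref{tails}, they satisfy the hypotheses of Lemma \ref{liouville}. Hence $U=Q=0$.

Shift time by $\tau_n$, and write $\Gamma_n$ as $t=g_n(x)$ on $[a,b]$. Then $g_n(x)\to g(x)=\int_a^x\bar c^{-1}$ uniformly. Take $\vartheta\in C_c^\infty(\RR)$ equal to $1$ on $[0,g(b)+1]$. Multiply $u_t+(p-\bar p)_x=0$ by $\psi(x)\vartheta(t)$ and integrate over $\{t>g_n(x)\}$. Since $g_n'=1/c$,
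\[
\int_{\Gamma_n}\psi\Big(u-\frac{p-\bar p}c\Big)\dd x
=-\iint_{t>g_n(x)}\big(\psi\vartheta'u+\psi'\vartheta\,(p-\bar p)\big)\dd t\dd x .
\]
The right side is $o(f_n)$ by the weak convergence. This contradicts \eqref{lower}, and completes Case 1.

\paragraph{Case 2.} \emph{$\bar P=0$.}
We show that this case cannot occur, because the volume of a fixed mass of gas would become negative. First, $s\to0$ along every forward characteristic. For an untrapped one this follows from \eqref{unif}. For a trapped one, \eqref{trap2} gives $U_-\le\lambda\le U_+$, and $U_\pm=0$. Fix $R$ with $\eps:=\eps(R)\le(d-1)/(200d)$.

\step{1}{Relative estimates}
For $y\ge R$, let $B_y$ be the part in $\{x\ge R\}$ of the backward characteristic from $(0,y)$. Put
\[
\Omega_y=\bigcup_{y'\ge y}B_{y'},\qquad Z(y)=\sup_{\Omega_y}h>0,\qquad F(y)=\sup_{y'\ge y}|r_0(y')| .
\]
A forward characteristic issuing from $\Omega_y$ stays in $\Omega_y$. Integrating \eqref{sr} along it up to $t=\infty$ gives $|s|\le2\eps Z(y)$ in $\Omega_y$. Also $|r-r_0(y')|\le2\eps Z(y)$ on $B_{y'}$ for $y'\ge y$. Thus $2Z\le F+4\eps Z$, so $Z\le F$. Consequently,
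\begin{equation}\label{rel}
|s|,\quad\big|h+\tfrac12r_0(y)\big|,\quad\big|u-\tfrac12r_0(y)\big|\ \le\ 2\eps F(y)\qquad\text{on }B_y .
\end{equation}

\step{2}{Arrival times}
For $0<\lambda\le F(R)$, let $y_\lambda$ be the last point of $[R,\infty)$ where $|r_0|=\lambda$. Then $F(y_\lambda)=\lambda$. Since $r_0<s_0\le2\eps\lambda$ at this point, $r_0(y_\lambda)=-\lambda$. As $\lambda$ decreases to $0$, $y_\lambda$ increases to $\infty$, because $F>0$ everywhere.

By \eqref{rel}, $0.48\lambda\le h\le0.52\lambda$ on $B_{y_\lambda}$. So this curve reaches $x=R$ at a finite time $T_\lambda$. With $G(y)=(d+1)^{-1}\int_R^ym^{d+1}\dd x$, \eqref{thermo} gives
\begin{equation}\label{arrive}
(0.52\lambda)^{-d}G(y_\lambda)\le T_\lambda\le(0.48\lambda)^{-d}G(y_\lambda).
\end{equation}
In particular, $\lambda T_\lambda\to\infty$ as $\lambda\to0$.

\step{3}{The velocity at $x=R$}
We claim that
\begin{equation}\label{uR}
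u(t,R)\le
\begin{cases}
3\eps\lambda\,(T_\lambda/t)^{1/d}&\text{for }0<t\le T_\lambda,\\
-\lambda/5&\text{for }T_\lambda\le t\le\frac32T_\lambda,\\
2\eps\lambda&\text{for }t\ge T_\lambda .
\end{cases}
\end{equation}
Let $(t,R)\in B_y$. If $t\ge T_\lambda$, then $y\ge y_\lambda$, and $u<s\le2\eps\lambda$. If $t\le T_\lambda$, put $\lambda'=F(y)\ge\lambda$. Then $y\le y_{\lambda'}\le y_\lambda$, and \eqref{arrive} gives
\[
t\le T_{\lambda'}\le\Big(\frac{13\lambda}{12\lambda'}\Big)^dT_\lambda .
\]
Together with $u<s\le2\eps\lambda'$, this proves the first line.

For the second line, let $y'$ be the first point after $y_\lambda$ where $r_0=-\lambda/2$. By \eqref{rel}, $0.23\lambda\le h\le0.27\lambda$ on $B_{y'}$. So $B_{y'}$ reaches $x=R$ no earlier than $(0.27\lambda)^{-d}G(y_\lambda)\ge\frac32T_\lambda$. For $T_\lambda\le t\le\frac32T_\lambda$ we therefore have $y\in[y_\lambda,y']$, and \eqref{rel} gives $u\le-\lambda/4+2\eps\lambda\le-\lambda/5$.

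\step{4}{The volume}
By reflection, $-u(t,-R)$ satisfies \eqref{uR} with arrival times $T_\lambda^-$. Reflecting if necessary, we may assume that $T_\lambda^-\le T_\lambda$ along a sequence $\lambda\to0$. Use the first two lines of \eqref{uR} at $x=R$, and the first and third at $x=-R$. Then \eqref{cons} gives
\[
\int_{-R}^Rv(\tfrac32T_\lambda,x)\dd x-\int_{-R}^Rv_0\dd x
\le\Big(\frac{6\eps d}{d-1}+3\eps-\frac1{10}\Big)\lambda T_\lambda\le-\frac{\lambda T_\lambda}{20}.
\]
The right side tends to $-\infty$, which contradicts $v>0$. The proof of Theorem \ref{main} is complete. \qed

\section{Global Smooth Solutions and Decompression}

The next theorem shows that \eqref{noshock} cannot be improved. Part (b) uses the idea, taken from \cite{CCZ}, of solving backward in time from an outgoing rarefaction. Replacing the Goursat problem used there by a Cauchy problem avoids the weak discontinuities.

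\begin{theorem}\label{exist}
Let $S\in C^\infty(\RR)$, with $S'=0$ for $|x|\ge L$. Let $(u_\pm,P_\pm)$ satisfy $0<P^*\le\min\{P_-,P_+\}$, where $P^*$ is defined in \eqref{Pstar}.
\begin{itemize}
\item[\rm(a)] There is a global $C^\infty$ solution with this entropy and these far-field states.
\item[\rm(b)] Suppose also that $P^*<P_+$, and that $S'<0$ on some interval $(L',L)$. Then the solution can be chosen with $\zeta_0<0$ at a point of the isentropic region $x>L$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $u^*=s_--m_-P^*=r_++m_+P^*$, and take $(u_0,P_0)=(u^*,P^*)$ on $[-L,L]$. For $x\ge L$, take $r_0=r_+$, and let $P_0$ pass monotonically from $P^*$ to $P_+$. For $x\le-L$, take $s_0=s_-$, and let $P_0$ pass monotonically between $P^*$ and $P_-$. Choose the data smooth, and constant for $|x|\ge L+1$. The solution is stationary for $|x|\le L$. On each side it is an outgoing simple wave whose straight characteristics do not converge. It is therefore global and smooth.

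(b) Choose $P_0'>0$ on $(L,L+1)$. By the local theory \cite{LY}, the solution extends smoothly to $t\ge-\tau$ for some $\tau>0$, with the same far-field states. By \eqref{ric}, $\xi$ keeps its sign along forward characteristics in $\{x\ge L\}$. So, after decreasing $\tau$, we have $\xi(t,L)>0$ for $-\tau<t<0$. Also $\xi=\zeta=0$ for $t\ge0$ and $|x|\le L$.

Suppose that $\zeta(t,L)\ge0$ for $-\tau<t<0$. To the left of $x=L$, regard $-x$ as the evolution variable. Along the respective characteristics, \eqref{ric} reads
\[
-\frac{{\rm d}\xi}{{\rm d}x}=|\mu|\zeta+a_1\xi,\qquad
-\frac{{\rm d}\zeta}{{\rm d}x}=|\mu|\xi+a_2\zeta,
\]
with continuous $a_1$ and $a_2$. Integrating factors and Picard iteration show that $\xi,\zeta\ge0$ in a left neighborhood of $(0,L)$. Take a small $t<0$, and follow the backward characteristic from $(t,L)$. Just to the left of $L$ we have $|\mu|\xi>0$ on it. Hence $\zeta>0$ when it reaches $t=0$, a contradiction.

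Thus $\zeta(t_0,L)<0$ for some $t_0<0$. By continuity, $\zeta(t_0,x)<0$ for some $x>L$. Take $t_0$ as the initial time.
\end{proof}

\section{Additional Remarks}

\subsection{Blowup of the derivatives}
Suppose that $u_0'$, $\rho_0'$, and $S'$ are bounded, as in \cite{CCZ}. Let $\mathcal N=\sup_x\rho(|\xi|+|\zeta|)$, which is controlled by bounds on $\rho$, $u_x$, and $\rho_x$. Since $c/h=\rho/(d-1)$, \eqref{hu} and \eqref{ric} show that $|\partial_t\log\rho|\le\mathcal N$. They also show that the time derivatives of $\rho\xi$ and $\rho\zeta$ along their characteristics are $O(\mathcal N+\mathcal N^2)$ while $\rho$ is bounded. So the local existence time \cite{LY} does not degenerate at a far-field vacuum, and the solution continues as long as $\rho$, $u_x$, and $\rho_x$ are bounded. Step 1 of the proof of Lemma \ref{bound} bounds $\rho$ for large $|x|$, so a bound on $\rho_x$ bounds $\rho$ everywhere. For such data, breakdown therefore means that $u_x$ or $\rho_x$ becomes unbounded in finite time.

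\subsection{The upper bound for the density}
The arguments of \cite{CPZ,CCZ} use an $L^\infty$ bound from \cite[\S2.2]{CYZ}, stated for all $C^1$ solutions. We have not used it, because we could not justify the change in the order of integration in its proof. That proof uses only the absolute values of the coefficients, so it would apply equally to
\[
s_t+s_x=\mu r,\qquad r_t-r_x=\mu s .
\]
This system has exponentially growing solutions when $\mu$ equals a constant larger than $\pi/2$ on $[0,1]$ and vanishes elsewhere. We do not claim that the bound of \cite{CYZ} is false. Lemma \ref{bound} proves a bound for global solutions, which is all that a breakdown theorem needs.

\subsection{The limits of the results}
Corollary \ref{iff} should not be expected without a restriction on the entropy at infinity. Temple and Young \cite{TY} construct nonstationary, shock-free, periodic solutions with $u_0\equiv0$, over generic periodic entropy profiles that may have jumps.

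When \eqref{noshock} holds and $u_+>u_-$, the far field no longer decides the question. The solutions of Theorem \ref{exist} are global, whereas a local modification of their data satisfying \eqref{thresh} causes breakdown. We have not obtained a necessary and sufficient condition for these expanding data.

\appendix
\section{A Uniqueness Lemma for a Linear System}

\begin{lemma}\label{liouville}
Let $\mu\in C(\RR)\cap L^1(\RR)$, and let $\bar c(x)$ be continuous and lie between two positive constants. Let $(\mathsf s,\mathsf r)$ be a bounded weak solution on $\{t>0\}$ of
\begin{equation}\label{lin}
\mathsf s_x+\bar c^{-1}\mathsf s_t=-\mu\mathsf r,\qquad
\mathsf r_x-\bar c^{-1}\mathsf r_t=-\mu\mathsf s .
\end{equation}
Suppose that $\mathsf s\to0$ as $x\to+\infty$ and $\mathsf r\to0$ as $x\to-\infty$, uniformly in $t$. Then $\mathsf s=\mathsf r=0$.
\end{lemma}

\begin{proof}
By mollifying in $t$, we may assume that the solution is $C^1$ for $t\ge0$. Put $\tau(x,y)=|\int_x^y\bar c^{-1}|$. Integration along characteristics gives
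\[
\mathsf s(t,x)=\int_x^\infty\mu(y)\,\mathsf r(t+\tau(x,y),y)\dd y,\qquad
\mathsf r(t,x)=-\int_{-\infty}^x\mu(y)\,\mathsf s(t+\tau(x,y),y)\dd y .
\]
For $0<L<\infty$, define
\[
\alpha(x)=\sup_{t\ge0}\|\mathsf s(\cdot,x)\|_{L^2(t,t+L)},\quad
\beta(x)=\sup_{t\ge0}\|\mathsf r(\cdot,x)\|_{L^2(t,t+L)},\quad
N=\sup_x\max\{\alpha,\beta\}<\infty .
\]
By Minkowski's inequality,
\begin{equation}\label{mink}
\alpha(x)\le\int_x^\infty|\mu|\beta,\qquad\beta(x)\le\int_{-\infty}^x|\mu|\alpha .
\end{equation}
Let $V=\|\mu\|_{L^1}$, and fix $R$ such that $\eps=\int_{|x|\ge R}|\mu|$ satisfies $\eps(1+2Ve^V)\le1/2$. Put
\[
E(t)=\int_{-R}^R\bar c^{-1}(\mathsf s^2+\mathsf r^2)\dd x,\qquad E_*=\sup_{t\ge0}E(t)<\infty .
\]
Integrate the identity $\bar c^{-1}(\mathsf s^2+\mathsf r^2)_t+(\mathsf s^2-\mathsf r^2)_x=0$ over $(t,t+L)\times(-R,x)$. For $|x|\le R$, this gives
\begin{equation}\label{energy}
\|\mathsf r(\cdot,x)\|^2\le\|\mathsf s(\cdot,x)\|^2+\|\mathsf r(\cdot,-R)\|^2+E(t+L),
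\end{equation}
with the norms taken in $L^2(t,t+L)$. Since $\beta(-R)\le\eps N$, we get $\beta\le\alpha+\eps N+E_*^{1/2}$ on $[-R,R]$. Insert this in the first inequality of \eqref{mink}. Gronwall's inequality yields $\alpha,\beta\le e^V(2\eps N+E_*^{1/2})$ on $[-R,R]$. Using \eqref{mink} once more,
\[
N\le\eps N+Ve^V\big(2\eps N+E_*^{1/2}\big),\qquad\text{so}\qquad N\le2Ve^VE_*^{1/2}.
\]

This bound does not depend on $L$. Hence $N$ is finite for $L=\infty$ as well, and $E$ is integrable on $(0,\infty)$. Letting $L\to\infty$ in \eqref{energy} along a sequence on which $E(t+L)\to0$, we can repeat the argument with $L=\infty$ and with $E_*$ replaced by $0$. This gives $N=0$.
\end{proof}

\end{document}
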